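\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\e}{\epsilon}
\newcommand{\Gmn}{\mathcal{G}_{m,n}}
\newcommand{\LP}{\operatorname{LP}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\sn}{\operatorname{sn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[The exponent of the LP bound in Grassmannian spaces]{The exponent of the linear programming bound for codes in Grassmannian spaces}
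\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exponential growth rate of the linear programming bound for codes in the space of $m$-dimensional subspaces of $\R^n$, $\C^n$ or $\mathbb H^n$, for every relative chordal distance and every rank $m=o(n)$. It is the minimum, over the forbidden principal angles, of the sum of the exponents of rank one. For fixed $m$ the same formula holds for the Riemannian distance, the product distance and several others.
\end{abstract}

\maketitle

\section{Introduction}

The linear programming (LP) method bounds the size of a code by means of a positive definite function that is nonpositive at all the distances allowed in the code. On the sphere \cite{DGS}, the best asymptotic choice was for a long time that of Kabatiansky and Levenshtein \cite{KL}. It was improved in 2026 \cite[Ch.~2]{O}, and Salmon \cite{S1} then found the exact strength of the method. For codes in $S^{n-1}$ with inner products at most $t$, the optimal LP bound is $\exp(nF(t)+o(n))$, where
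\begin{equation}\label{F}
t=\frac{K-E}{kK},\qquad F(t)=\frac12\log\frac{\sqrt k\,K}{\pi}+\frac{K'(2E-k'^2K)}{2\pi}.
\end{equation}
Here $K,E$ are the complete elliptic integrals of modulus $k\in(0,1)$, and $K',E'$ are those of modulus $k'=\sqrt{1-k^2}$. We set $F(0)=0$ and $F(1)=+\infty$.

Let $\F$ be $\R$, $\C$ or $\mathbb H$, let $d=\dim_\R\F$, and let $\Gmn$ be the space of $m$-dimensional subspaces of $\F^n$, with $m\le n/2$. Two subspaces have $m$ principal angles, with cosines $c_1\ge\dots\ge c_m$. Their chordal distance \cite{CHS} is $(m-\sum c_i^2)^{1/2}$. A code of minimal distance $\delta$ therefore satisfies $\sum c_i^2\le s:=m-\delta^2$.

Bachoc \cite{B} extended the LP method to these codes. Her auxiliary functions are polynomials in $m$ variables, and we denote the best bound they give by $\LP_{m,n}(s)$. For $\F=\R$ and fixed $m$ she proved
\begin{equation}\label{bachoc}
\frac1n\log \LP_{m,n}(s)\lesssim m\big((1+\rho)\log(1+\rho)-\rho\log\rho\big),\quad \rho=\frac m2\Big(\frac1{\sqrt{1-s/m}}-1\Big).
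\end{equation}
Volume bounds are given in \cite{BN1,BN2}, and the complex case is treated in \cite{R}. Bachoc, Ben-Haim and Litsyn \cite{BBL} obtained better asymptotic bounds by passing to products of spheres and of projective spaces. This left open how strong the program in several variables really is, and whether it can do better than such reductions. To our knowledge its exponent was not known for any $m\ge2$.

In this paper we compute this exponent, and we allow $m$ to grow with $n$. Section \ref{s2} constructs a family of harmonic functions on slit planes. Section \ref{s3} uses them to bound entire functions of a matrix variable. In Section \ref{s4} we deduce a lower bound that applies to every auxiliary function, and in Section \ref{s5} we construct functions that attain it. Section \ref{s6} completes the proofs of the two theorems below, and Section \ref{s7} compares the result with earlier bounds. Put
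\[
M_m(s):=\min\Big\{\sum_{i=1}^mF(c_i)\ :\ c\in[0,1]^m,\ \sum_{i=1}^m c_i^2\ge s\Big\}.
\]

\begin{theorem}\label{T1}
Fix $y\in(0,1)$. If $n\to\infty$ and $m/n\to0$, then
\[
\frac1{dmn}\log\LP_{m,n}(my)=\frac{M_m(my)}m+o(1).
\]
The upper estimate holds without the assumption $m/n\to0$.
\end{theorem}

Thus a code with $m-\delta^2=my$ has at most $\exp\big(dn(M_m(my)+o(m))\big)$ elements, and for $m=o(n)$ no auxiliary function proves a smaller exponent.

Other distances are described by the set $\Omega\subset[0,1]^m$ of cosines allowed in the code. We write $\LP(\Omega)$ for the corresponding bound. Call $\Omega$ \emph{geometrically convex} if it is stable under decreasing the coordinates and under $(c,c')\mapsto(\sqrt{c_ic_i'})_i$.

\begin{theorem}\label{T2}
Fix $m$ and a closed set $\Omega\subset[0,1]^m$ that is invariant under permutations and does not contain $(1,\dots,1)$. Then
\[
\liminf_{n\to\infty}\frac1{dn}\log\LP(\Omega)\ \ge\ \inf_{c\notin\Omega}\ \sum_{i=1}^mF(c_i).
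\]
If $\Omega$ is geometrically convex, the limit exists and equality holds.
\end{theorem}

The equality covers the chordal, Riemannian, Fubini--Study and smallest-angle distances, and the product distance used for space-time codes.

The ideas of rank one are due to others. Bounding the LP from below through the location of the absolute mass of the auxiliary function comes from \cite[Ch.~1]{O}. The Laplace transform, the tilted mass estimate and the obstacle problem solved in Section \ref{s2} are Salmon's \cite{S1}. Section \ref{s5} adapts the moving subspaces of \cite[Ch.~2]{O}, the quantum channels of Alrabiah and Guruswami \cite{AG}, and Salmon's Gaussian states with interlacing spectra \cite{S1,S2}. Its last step is a reduction to a product in the manner of \cite{BBL}. We prove the forms of these results that we need.

The main new point is the lower bound in higher rank. The forbidden region is a union of infinitely many regions of product type, and one must show that treating them together gains nothing. We do this by giving each variable its own elliptic modulus, chosen so that all the variables have the same harmonic measure. The use of minors in Section \ref{s5}, which reaches distances such as the Riemannian one, also appears to be new.

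\subsection{Basic facts about the LP bound and the function $F$}

Throughout, $N:=dn$ and $\M:=\F^{m\times m}$. Spaces of matrices are real Euclidean spaces for $\langle A,T\rangle=\Re\tr A^*T$. The operator norm is $\|\cdot\|$, the Hilbert--Schmidt norm is $\|\cdot\|_2$, and $\sigma_1(T)\ge\sigma_2(T)\ge\cdots$ are the singular values. Each $\sigma_i$ is $1$-Lipschitz for $\|\cdot\|$, and $\langle A,T\rangle\le\sum\sigma_i(A)\sigma_i(T)$. A \emph{frame} is a matrix $X\in\F^{n\times m}$ with $X^*X=I$. If frames $X,Y$ span $p,q$, then $c_i(p,q)=\sigma_i(X^*Y)$.

We call a real continuous symmetric kernel \emph{positive definite} (p.d.) if all its finite matrices are positive semidefinite. Let $f$ be a p.d.\ kernel on $\Gmn$, or on the frames, that is invariant under the unitary group $U_n$ of $\F^n$. We write $f(1)$ for its diagonal value and $f_0$ for its mean. Then $|f|\le f(1)$, the kernel $f-f_0$ is p.d., and Mercer's theorem gives a uniformly convergent expansion $f(p,q)=\sum_le_l(p)e_l(q)$ with real functions $e_l$. We define
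\[
\LP(\Omega):=\inf f(1)/f_0,
\]
over the invariant p.d.\ kernels on $\Gmn$ with $f_0>0$ and $f(p,q)\le0$ whenever $c(p,q)\in\Omega$. Such an $f$ is a uniformly convergent nonnegative combination of zonal polynomials. Truncating the series and lowering $f_0$ slightly shows that polynomials give the same infimum. So this is the bound of \cite{B}, and $\LP_{m,n}(s)$ corresponds to $\Omega=\{\sum c_i^2\le s\}$.

\begin{lemma}\label{LF}
The map $k\mapsto t$ is an increasing bijection of $(0,1)$. The function $F$ is continuous from $[0,1]$ to $[0,+\infty]$, and $F'(t)=kKK'/\pi$ increases from $0$ to $+\infty$. With $\ell=\pi K'/K$ and $\Lambda=\frac12\log(\sqrt kK/\pi)$, we have $F=\Lambda-\ell\,d\Lambda/d\ell$.
\end{lemma}

\begin{proof}
Let $\partial=kk'^2\frac d{dk}$, $v=E/K$, $v'=E'/K'$ and $G=K(2E-k'^2K)$. The classical formulas for the derivatives of $K$ and $E$, with Legendre's relation, give
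\begin{gather*}
\partial t=\frac{v(v-k'^2)}k,\qquad \partial\log(kKK')=v+k^2-v',\\
\partial\ell=-\frac{\pi^2}{2K^2},\qquad \partial\Lambda=\frac G{4K^2},\qquad \partial G=2K^2v(v-k'^2).
\end{gather*}
The first two expressions are positive, since $v>k'^2$ and $v'<1$. The last three show that $F=\Lambda+\ell G/2\pi^2=\Lambda-\ell\,d\Lambda/d\ell$, and that $\partial F=\ell\,\partial G/2\pi^2=(kKK'/\pi)\,\partial t$. The limits at the endpoints follow from $K'=\log(4/k)+o(1)$ as $k\to0$ and the corresponding estimate of $K$ as $k\to1$.
\end{proof}

For $w\ge0$ and $L>0$ we put
\[
F^*(w):=\max_{0\le t\le1}\big(wt-F(t)\big),\qquad F_L(t):=\max_{0\le w\le L}\big(wt-F^*(w)\big).
\]
The function $F^*$ is convex, increasing and $1$-Lipschitz. The function $F_L\le F$ is increasing and $L$-Lipschitz. It equals $F$ on $[0,t_L]$, where $F'(t_L)=L$, and $F(t_L)\to\infty$ as $L\to\infty$.

\section{Harmonic functions on slit planes}\label{s2}

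Fix $k\in(0,1)$ and let $t=t(k)$. Put $b=K/\pi>1/2$ and $a=kb$. Let $\mathcal D_k$ be the complex plane without the \emph{inner slit} $\{\ii\xi:|\xi|\le a\}$ and the \emph{outer slits} $\{\ii\xi:|\xi|\ge b\}$. For $\Re z>0$ let $\Delta(z)=\sqrt{(z^2+a^2)(z^2+b^2)}$, the branch being positive on the real axis.

\begin{proposition}\label{PV}
There is a continuous function $V=V_k$ on $\C$, harmonic on $\mathcal D_k$, with the following properties.
\begin{enumerate}
\item[(i)] $V=0$ on the inner slit, and $V(\ii\xi)=F(t)-\frac12\log(\ee|\xi|)$ on the outer slits.
\item[(ii)] $V(z)=|\Re z|-\frac12\log|z|+O(1)$ as $z\to\infty$.
\item[(iii)] $V(z)\le t|\Re z|+2(\Re z)^2$ for all $z$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $dP=d\theta/(K\sqrt{1-k^2\sin^2\theta})$, a probability measure on $[0,\pi/2]$, and put
\[
I_1(z)=\int\frac{dP}{z^2+a^2\sin^2\theta},\qquad I_2(z)=\int\frac{\sin^2\theta\,dP}{b^2+z^2\sin^2\theta}.
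\]
Both functions are even. The first is holomorphic off the inner slit, and the second off the outer slits. The substitutions $\xi=a\sin\theta$ and $\xi=b/\sin\theta$ turn them into the integrals of
\[
\frac{d\xi}{\pi(\xi^2+z^2)\sqrt{|(\xi^2-a^2)(\xi^2-b^2)|}}
\]
over $[0,a]$ and $[b,\infty)$. As a function of $z^2$, $1/(z\Delta)$ is holomorphic off $[-a^2,0]\cup(-\infty,-b^2]$, and Cauchy's formula gives $1/(2z\Delta)=I_1-I_2$. We may therefore define
\[
D(z):=\Delta(z)I_2(z)=\Delta(z)I_1(z)-\frac1{2z}\qquad(\Re z>0).
\]
The two expressions show that $D$ is continuous on the closed half-plane, that $D(0)=abI_2(0)=t$, and that $D=1-1/(2z)+O(z^{-2})$ at infinity. They also give the boundary values. The number $D(\ii\xi)$ is real for $0\le\xi\le a$, lies in $\ii\R_{\ge0}$ for $a\le\xi\le b$, and has imaginary part $1/(2\xi)$ for $\xi\ge b$.

Put $V(z)=\Re\int_0^zD$ for $\Re z\ge0$, and $V(-\bar z)=V(z)$. Then $V(\bar z)=V(z)$, and in the right half-plane the gradient of $V$ is $(\Re D,-\Im D)$. By reflection, $V$ is harmonic across the gaps between the slits. It vanishes on the inner slit. Moreover $V(z)-|\Re z|+\frac12\log(\ee|z|)$ is constant on the outer slits and has a limit $\gamma(k)$ at infinity. This proves (ii), and for (i) it remains to show that $\gamma(k)=F(t)$.

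We have
\[
\Delta\,\partial_kD=\Delta^2\,\partial_kI_j+\tfrac12(\partial_k\Delta^2)I_j\qquad\text{for both }j=1\text{ and }j=2.
\]
Hence this function extends to an even entire function. It is bounded, because $\partial_kD=O(z^{-2})$, so it equals its value $ab\,t'(k)$ at $0$. Since $\int_0^\infty dx/\Delta(x)=K'/b$, Lemma \ref{LF} gives
\[
\int_0^\infty\partial_kD(x)\,dx=aK't'(k)=\frac d{dk}F(t(k)),
\]
with a positive integrand. As $k\to0$, $D(x)$ tends to $D_0(x)=(r-\frac12)/x$, where $r=\sqrt{x^2+1/4}$. We have
\[
\int_0^xD_0=r-\tfrac12-\tfrac12\log(r+\tfrac12)=x-\tfrac12\log(\ee x)+o(1).
\]
By Tonelli's theorem, $\gamma(k)=\int_0^\infty(D-D_0)\,dx=F(t)$.

Finally, $\Im D$ is bounded, and it is nonnegative on the boundary of the first quadrant. So it is nonnegative inside, and $V(z)\le V(|\Re z|)$ for all $z$. For $x>0$, the quantity $\sqrt{x^2+b^2}\,I_2(x)$ is at most $(b+x)I_2(0)$ and also at most $1/b$. Thus
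\[
D(x)\le(a+x)\sqrt{x^2+b^2}\,I_2(x)\le t(1+x/b)+x/b\le t+4x,
\]
and (iii) follows by integration.
\end{proof}

\section{Entire functions of several variables}\label{s3}

For $0<\tau<1$, consider the even convex function
\[
\Psi_\tau(\alpha):=\tau F^*(|\alpha|/\tau)+2\alpha^2.
\]
The next proposition is the reason why the exponents of rank one add up.

\begin{proposition}\label{Pdisc}
Let $R\in\R$, and let $W$ be an entire function on $\C^m$ such that
\begin{equation}\label{hyp}
|W(z)|\le\exp\Big(N\sum_j|\Re z_j|\Big),\qquad |W(\ii\xi)|\le\ee^{NmR}\prod_j(\ee|\xi_j|)^{-N/2}
\end{equation}
for all $z\in\C^m$ and $\xi\in(\R\setminus\{0\})^m$. Then, for all $z$ and all $0<\tau<1$,
\[
\frac1N\log|W(z)|\le\tau mR+\sum_j\Psi_\tau(\Re z_j).
\]
\end{proposition}

\begin{proof}
By continuity we may assume that no $\Re z_j$ vanishes. The map $\zeta\mapsto-\ii a\sn(K'\zeta,k)$ sends the strip $0<\Im\zeta<1$ onto $\mathcal D_k$. It sends the lower edge to the inner slit, and the upper edge to the outer slits together with $\infty$. If it sends $\zeta$ to $\pm z$ with $\Re z>0$, then
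\[
\Im\zeta=h_k(z):=\frac b{K'}\Re\int_0^z\frac{dz'}{\Delta(z')}.
\]
For fixed $z$, this is a continuous function of $k$. As $k\to0$ we have $a\sim k/2$, the real part of the integral is $b^{-1}\log(1/k)+O(1)$, and $h_k(z)\to1$. As $k\to1$ we have $a\to\infty$ and $h_k(z)=O(1/a)\to0$. So $h_k(z)$ takes the value $\tau$ for some $k$.

For each $j$ we can thus choose a modulus $k_j$ and a real number $x_j$ such that
\[
g_j(\zeta):=-\ii a_j\sn\big(K_j'(\zeta+x_j),k_j\big)\quad\text{satisfies}\quad g_j(\ii\tau)=z_j.
\]
Let $t_j=t(k_j)$ and $\e>0$. The function
\[
U:=\frac1N\log|W(g_1,\dots,g_m)|-\sum_j\Big(V_{k_j}(g_j)+\e\Re(g_j^2+b_j^2)^{1/4}\Big)
\]
is subharmonic in the strip. Here the fourth root is the principal one, so its real part is at least $|g_j^2+b_j^2|^{1/4}/\sqrt2$. By the first inequality in \eqref{hyp} and Proposition \ref{PV}(ii), $U$ is bounded above and tends to $-\infty$ at each pole of any $g_j$.

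On the lower edge all the $g_j$ lie on their inner slits, so $U\le0$. On the upper edge, away from the poles, they all lie on their outer slits. There \eqref{hyp} and Proposition \ref{PV}(i) give $U\le mR-\sum F(t_j)$. The three lines theorem yields $U(\ii\tau)\le\tau(mR-\sum F(t_j))$. Letting $\e\to0$ and using Proposition \ref{PV}(iii), we obtain
\[
\frac1N\log|W(z)|\le\tau mR+\sum_j\big(t_j|\Re z_j|-\tau F(t_j)+2(\Re z_j)^2\big).
\]
The $j$-th term is at most $\Psi_\tau(\Re z_j)$, whatever the value of $k_j$.
\end{proof}

We now pass to a matrix variable. We write the elements of $\M\otimes_\R\C$ as $A+\ii\Xi$ with $A,\Xi\in\M$; the symbol $\ii$ is unrelated to the imaginary units of $\F$. The \emph{transform} of a compactly supported signed measure $\nu$ on $\M$ is
\[
W(A+\ii\Xi):=\int\ee^{N\langle A,T\rangle+\ii N\langle\Xi,T\rangle}\,d\nu(T).
\]
Call a measure or a function on $\M$ \emph{bi-invariant} if it is invariant under left and right multiplication by $U_m$.

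\begin{lemma}\label{Lmat}
Let $\nu$ be bi-invariant and let $A,\Xi\in\M$. There is $z\in\C^m$ such that $W(A+\ii\Xi)=W(\diag z)$ and
\[
\sum_j\Psi(\Re z_j)\le\sum_j\Psi(\sigma_j(A))
\]
for every even convex function $\Psi$.
\end{lemma}

\begin{proof}
For $Z\in\M$, let $\hat Z$ be the real symmetric operator $(x,x')\mapsto(Zx',Z^*x)$ on $\F^m\times\F^m=\R^{2dm}$. Its eigenvalues are the $\pm\sigma_j(Z)$, each repeated $d$ times. By the singular value decomposition, a bi-invariant polynomial on $\M$ is determined by its restriction to real diagonal matrices. That restriction is a symmetric polynomial in the squares of the entries. Hence every bi-invariant polynomial is a polynomial in $p_l(Z)=\tr(\hat Z^{2l})/2d$, $1\le l\le m$. These identities persist on $\M\otimes_\R\C$.

Given $Z=A+\ii\Xi$, choose $z$ with $\sum_jz_j^{2l}=p_l(Z)$ for $1\le l\le m$. Then all bi-invariant polynomials take the same value at $Z$ and at $\diag z$. Applied to the homogeneous components of $W$, this gives $W(Z)=W(\diag z)$. Applied to the coefficients of the characteristic polynomial, it shows that $\hat A+\ii\hat\Xi$ has eigenvalues $\pm z_j$, each repeated $d$ times.

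We conclude as in Ky Fan's inequality \cite{Fan}. In an orthonormal basis that makes $\hat A+\ii\hat\Xi$ triangular, the diagonal entries of its Hermitian part $\hat A$ are the $\pm\Re z_j$. Jensen's inequality gives $2d\sum\Psi(\Re z_j)\le\tr\Psi(\hat A)=2d\sum\Psi(\sigma_j(A))$.
\end{proof}

\section{A lower bound for the LP}\label{s4}

The result of this section does not refer to any distance, and it is uniform in the rank.

\begin{theorem}\label{Tlow}
For all $R,L,\e>0$ there is $\mu>0$ with the following property. Let $m\le\mu n$, and let $f$ be an invariant p.d.\ kernel on $\Gmn$ with $f_0>0$. Assume that
\[
f(p,q)\le0\quad\text{whenever}\quad\sum_iF_L(c_i(p,q))\le mR.
\]
Then $f(1)/f_0\ge\ee^{mN(R-\e)}$.
\end{theorem}

\begin{proof}
Normalize $f_0=1$ and suppose that $f(1)<\ee^{mN(R-\e)}$. Choose $\eta\in(0,1/10)$, $\tau\in(0,1)$ and an integer $J$ such that
\begin{equation}\label{par}
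6(L+1)\eta\le\e/4,\qquad 2\tau L^2\le\e/4,\qquad R/J\le\tau\e/4.
\end{equation}
We shall reach a contradiction if $m/n$ is small enough in terms of $R,L,\e$. Note that $n$ is then large.

\smallskip
\emph{Step 1: thickening the frames.} Let $S$ be the set of $X\in\F^{n\times m}$ whose singular values all lie in $[1-2\eta,1-\eta]$. Consider a random matrix with independent centered Gaussian real coordinates of variance $\beta^2/N$, where $\beta=1-3\eta/2$. When $m/n$ is small, its singular values lie in $[\beta(1-\eta/2),\beta(1+\eta/2)]$ with probability at least $1/2$. This is the usual net argument on the unit sphere of $\F^m$; see \cite[Theorem 4.6.1]{V}. The matrix then belongs to $S$. Its density on $S$ is at most
\[
\Big(\frac N{2\pi\beta^2}\Big)^{mN/2}\exp\Big(-\frac{mN(1-2\eta)^2}{2\beta^2}\Big)\le\Big(\frac N{2\pi\ee}\Big)^{mN/2}\ee^{3\eta mN}.
\]
Therefore
\begin{equation}\label{vol}
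\vol S\ge(2\pi\ee/N)^{mN/2}\,\ee^{-4\eta mN}.
\end{equation}

Write $[X]$ for the span of the columns of $X$. Let $\nu_0$ be the image under $(X,Y)\mapsto X^*Y$ of the signed measure $f([X],[Y])\,dX\,dY/(\vol S)^2$ on $S\times S$. It is bi-invariant and supported in $\|T\|\le1-\eta$. It has total mass $1$ and total variation $\|\nu_0\|\le f(1)$.

Let $W_0$ be its transform, and let $x_j,y_j\in\R^N$ denote the columns of $X,Y$. By Plancherel's theorem, the operator on $L^2(\F^{n\times m})$ with kernel $\exp(\ii N\sum\xi_j\langle x_j,y_j\rangle)$ has norm $\prod(2\pi/N|\xi_j|)^{N/2}$. In the Mercer expansion of $f$, the functions $e_l([X])1_S(X)/\vol S$ have squared norms adding up to $f(1)/\vol S$. With \eqref{vol}, this gives
\begin{equation}\label{four}
|W_0(\ii\diag\xi)|\le\ee^{mNR_1}\prod_j(\ee|\xi_j|)^{-N/2},\qquad R_1:=R-\e+4\eta.
\end{equation}

\emph{Step 2: smoothing.} Let $\gamma$ be the uniform probability measure on the ball $\|T\|\le\eta/J$ of $\M$, and put $\nu_j=\nu_0*\gamma^{*j}$ for $j\le J$. These measures are bi-invariant, have total mass $1$, and are supported in $\|T\|\le1$.

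The function $\bar F(T):=\frac1m\sum F_L(\sigma_i(T))$ is $L$-Lipschitz on the unit ball. Each $X\in S$ is within $2\eta$ of a frame $X_0$ with the same span, so $\|X^*Y-X_0^*Y_0\|\le4\eta$. By the sign condition on $f$,
\begin{equation}\label{pos}
\text{the positive part of $\nu_j$ is carried by }\{\bar F\ge R-5L\eta\}.
\end{equation}
Since $\|\nu_J\|\ge1$ and $\|\nu_0\|\le\ee^{mNR}$, we can fix $j<J$ such that
\begin{equation}\label{pig}
\|\nu_{j+1}\|\ge\ee^{-mNR/J}\|\nu_j\|.
\end{equation}

\emph{Step 3: exponential moments.} Let $W$ be the transform of $\nu_j/\|\nu_j\|$. Its restriction to diagonal matrices satisfies \eqref{hyp} with $R_1$ in place of $R$. Indeed, the first inequality follows from the support, and the second from \eqref{four} and $\|\nu_j\|\ge1$. By Proposition \ref{Pdisc} and Lemma \ref{Lmat}, for $\|A\|\le L$ and every $\Xi\in\M$,
\[
|W(\tau A+\ii\Xi)|\le B(A):=\exp\Big(N\tau\Big(mR_1+2\tau L^2m+\sum_iF^*(\sigma_i(A))\Big)\Big).
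\]
Let $E_A(T)=\ee^{N\tau\langle A,T\rangle}$. Then $E_A\nu_{j+1}=(E_A\nu_j)*(E_A\gamma)$. The first factor has a Fourier transform bounded by $\|\nu_j\|B(A)$. The second has a density of $L^2$ norm at most $\ee^{N\tau mL\eta}\vol(\operatorname{supp}\gamma)^{-1/2}$. Plancherel's theorem, followed by the Cauchy--Schwarz inequality on the unit ball, gives
\begin{equation}\label{mom}
\int E_A\,d|\nu_{j+1}|\le\|\nu_j\|\,B(A)\,\ee^{N\tau mL\eta}\,(J/\eta)^{dm^2/2}.
\end{equation}

\emph{Step 4: conclusion.} Let $\mathcal N$ be an $\eta$-net of the ball $\|A\|\le L$ with at most $(1+2L/\eta)^{dm^2}$ points. Let $\|T\|\le1$. By the definition of $F_L$, some $A$ in this ball, with the same singular vectors as $T$, satisfies
\[
\langle A,T\rangle-\sum_iF^*(\sigma_i(A))=m\bar F(T).
\]
Replacing $A$ by a nearest point of $\mathcal N$ lowers the left side by at most $2\eta m$. We divide \eqref{mom} by $\exp(N\tau\sum F^*(\sigma_i(A)))$ and sum over $\mathcal N$. With $C=(1+2L/\eta)\sqrt{J/\eta}$, the result is
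\[
\int\ee^{mN\tau\bar F}\,d|\nu_{j+1}|\le C^{dm^2}\|\nu_j\|\exp\big(mN\tau(R_1+2\tau L^2+(L+2)\eta)\big).
\]
The total mass of $\nu_{j+1}$ is positive, so its positive part carries at least half of its total variation. By \eqref{pos} and \eqref{pig}, the left side is at least
\[
\tfrac12\|\nu_j\|\exp\big(mN\tau(R-5L\eta)-mNR/J\big).
\]
Taking logarithms and dividing by $mN$, we find
\[
\tau\big(\e-6(L+1)\eta-2\tau L^2\big)\le\frac RJ+\frac mn\log(2C).
\]
By \eqref{par} this implies $\tau\e/4\le(m/n)\log(2C)$, which fails when $m/n$ is small.
\end{proof}

\section{Auxiliary functions attaining the bound}\label{s5}

We first describe families of quantum states that realize $F$, and then turn them into kernels. In this section $S(\rho)=-\tr\rho\log\rho$, and $\E$ is the expectation over a standard real Gaussian variable $x$.

\subsection{Gaussian states}

\begin{definition}
A \emph{channel} is a continuous family $(\rho_x)_{x\in\R}$ of density matrices of finite size, together with a Hermitian matrix $B$, such that $\omega:=\E\rho_x$ is invertible and
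\begin{equation}\label{norm}
\tr\omega B=0,\qquad\tr(\omega^{1/2}B\,\omega^{1/2}B)=1.
\end{equation}
Its parameters are $\lambda:=\E[x\tr\rho_xB]$ and $\chi:=S(\omega)-\E S(\rho_x)$.
\end{definition}

\begin{lemma}\label{Lch}
For $t\in(0,1)$ and $\e>0$ there is a channel with $\lambda>0$, $\lambda^2\ge t-\e$ and $\chi\le F(t)+\e$.
\end{lemma}

\begin{proof}
We begin on $L^2(\R^r)$, with position operators $Q_1,\dots,Q_r$, and use two standard facts \cite[Ch.~12]{H}.

First, the thermal state $\omega$ of one oscillator, with eigenvalues proportional to $\ee^{-2wj}$ ($j\ge0$), has position and momentum variances $\kappa/2$, where $\kappa=\coth w$. It satisfies $\tr(\omega^{1/2}Q\omega^{1/2}Q)=1/(2\sinh w)$, and its entropy is
\[
\mathfrak s(2w),\qquad\text{where}\quad\mathfrak s(u)=\frac u{\ee^u-1}-\log(1-\ee^{-u}).
\]
Second, let $\Sigma_Q,\Sigma_P$ be real symmetric matrices, with $\Sigma_P$ positive definite, such that $4\Sigma_P^{1/2}\Sigma_Q\Sigma_P^{1/2}$ has eigenvalues $\beta_l^2$ with $\beta_l>1$. Then there is a centered Gaussian state with position covariance $\Sigma_Q$, momentum covariance $\Sigma_P$ and no mixed covariance. A linear change of variables takes it to the product of the thermal states with parameters $\beta_l$.

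Let $\ell=\pi K'/K$, $q=\ee^{-\ell}$, $w_l=(l-\frac12)\ell$, $\kappa_l=\coth w_l$ and $\beta_l=\coth l\ell$. Since $\kappa_1>\beta_1>\kappa_2>\cdots$, the numbers
\[
s_l:=\prod_{j\le r}(\kappa_l^2-\beta_j^2)\Big/\prod_{j\le r,\ j\ne l}(\kappa_l^2-\kappa_j^2)\qquad(l\le r)
\]
are positive. Put $g_l=\sqrt{s_l/2\kappa_l}$, $\Sigma_P=\frac12\diag\kappa$ and $\Sigma_Q=\Sigma_P-gg^{T}$. The characteristic polynomial of $4\Sigma_P^{1/2}\Sigma_Q\Sigma_P^{1/2}$ is
\[
\prod_l(u-\kappa_l^2)\Big(1+\sum_l\frac{s_l}{u-\kappa_l^2}\Big)=\prod_l(u-\beta_l^2).
\]
Let $\rho_0$ be the Gaussian state with these covariances, and let $\rho_x$ be its translate by $xg$. Then $\omega$ is the product of the thermal states with parameters $\kappa_l$. Take for $B$ the positive multiple of $\sum g_l\sinh(w_l)Q_l$ that satisfies \eqref{norm}. We obtain
\[
\lambda^2=\sum_{l\le r}s_l\frac{\sinh^2w_l}{\cosh w_l},\qquad\chi=\sum_{j=1}^{2r}(-1)^{j-1}\mathfrak s(j\ell).
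\]

Now let $r\to\infty$. We use two identities of Jacobi (see \cite[Ch.~21]{WW} and \cite[22.11.13]{DLMF}):
\[
\psi:=\prod_{j\ge1}\frac{1-q^{2j}}{1-q^{2j-1}}=\Big(\frac{kK^2}{\pi^2\sqrt q}\Big)^{1/4},\qquad\sum_{j\ge1}\frac{jq^j}{1-q^{2j}}=\frac{K(K-E)}{2\pi^2}.
\]
The first says that $\log\psi=\Lambda+\ell/8$. Hence $\chi\to(1-\ell\frac d{d\ell})\log\psi=F(t)$ by Lemma \ref{LF}.

Put $\Pi_p=\prod_{j\le p}\sinh j\ell$ and $\Pi'_p=\prod_{j\le p}\sinh w_j$. The formula
\[
\coth^2u-\coth^2v=\frac{\sinh(v-u)\sinh(v+u)}{\sinh^2u\,\sinh^2v}
\]
gives
\[
s_l=\frac{2\cosh w_l}{\sinh^4w_l}\cdot\frac{\Pi'_{r-l+1}\,\Pi'_{r+l}\,(\Pi'_r)^2}{\Pi_{r-l}\,\Pi_{r+l-1}\,\Pi_r^2}.
\]
We have $\Pi'_p/\Pi_p\sim q^{p/2}/\psi$ and $\Pi'_{p+1}/\Pi_p\sim q^{-(p+1)/2}/2\psi$. So for fixed $l$ the last fraction tends to $1/(4\sqrt q\,\psi^4)=\pi^2/4kK^2$. By Fatou's lemma,
\[
\liminf_{r\to\infty}\lambda^2\ge\frac{\pi^2}{2kK^2}\sum_{l\ge1}\frac1{\sinh^2w_l}=\frac{2\pi^2}{kK^2}\sum_{j\ge1}\frac{jq^j}{1-q^{2j}}=t.
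\]

Fix a large $r$. To pass to finite size, let $P$ project onto finitely many number states. Replace $\rho_x$ by $P\rho_xP\oplus\tr((1-P)\rho_x)$, and $B$ by $PBP\oplus0$. By the monotonicity of relative entropy, $\chi$ does not increase. Since $P$ commutes with $\omega$, the first trace in \eqref{norm} remains $0$ and the second does not increase. By Cauchy--Schwarz, $\lambda$ changes by at most $(\tr\omega(B-PBP)^2)^{1/2}$, which tends to $0$ as $P$ increases. Rescaling $B$ to restore \eqref{norm} can only increase $\lambda$.
\end{proof}

\subsection{From channels to kernels}

Fix $m$ and integers $l_1,\dots,l_m\ge0$. For $T\in\M$, let $\Delta_j(T)$ be the real determinant of its leading $j\times j$ block, acting on $\F^j=\R^{dj}$. Put
\[
\varpi(T):=\prod_j\Delta_j(T)^{l_j},\qquad w_i:=d\sum_{j\ge i}l_j,\qquad c^w:=\prod_ic_i^{w_i}.
\]
Then $\varpi(\diag c)=c^w$ and $|\varpi(T)|\le\sigma(T)^w$. By the Cauchy--Binet formula, there are finitely many real polynomials $\Pi_\nu$ on $\F^{n\times m}$ with
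\[
\varpi(X^*Y)=\sum_\nu\Pi_\nu(X)\Pi_\nu(Y).
\]

\begin{proposition}\label{Pker}
Let $t\in(0,1)^m$ and $\e>0$. For all large $n$ there are invariant p.d.\ kernels $H$ and $\Phi$ on the frames such that
\[
H\ge0,\qquad\Phi(X,Y)\le\big(\varpi(X^*Y)-t^w+\e\big)H(X,Y),
\]
and $0<H(1)\le\exp\big(N(\sum_jF(t_j)+\e)\big)H_0$.
\end{proposition}

\begin{proof}
By Lemma \ref{Lch}, choose $m$ channels whose parameters satisfy $\lambda_j>0$, $(\lambda^w)^2\ge t^w-\e/2$ and $\sum\chi_j\le\sum F(t_j)+\e/2$. Let $0<\eta<\min(1,\lambda^w)$. The letter $C$ denotes constants independent of $n$ and $\eta$.

Attach a copy of the $j$-th channel to each real coordinate in the $j$-th column of an $n\times m$ matrix. A row then carries a tensor product $\mathcal H$ of $dm$ spaces. Let $\omega$ now denote the mean state on $\mathcal H$, and let $\bar S$ be the mean entropy of a row, so that $S(\omega)-\bar S=d\sum\chi_j$. For an operator $h$ on $\mathcal H$, let $\bar h$ be the average of its $n$ copies acting on $\mathcal H^{\otimes n}$. Write $\omega_n=\omega^{\otimes n}$.

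\smallskip
\emph{A typical subspace.} Let $e_{ab}$ be the matrix units in an eigenbasis of $\omega$, and put
\[
\Theta:=\sum_{a,b}(\bar e_{ab}-\tr\omega e_{ab})^\dagger(\bar e_{ab}-\tr\omega e_{ab}).
\]
Each term commutes with $\omega_n$, since conjugation by $\omega_n$ multiplies $\bar e_{ab}$ and $\bar e_{ba}$ by inverse scalars and $\tr\omega e_{ab}=0$ for $a\ne b$. Let $\mathcal V$ be the spectral subspace of $\Theta$ for $[0,\eta^2]$, and let $Q$ be the projection onto it. Then
\begin{equation}\label{typ}
\|(\bar h-\tr\omega h)v\|\le\eta\,\|h\|_2\|v\|\qquad(v\in\mathcal V).
\end{equation}
Taking $h=\log\omega$, we see that the eigenvalues of $\omega_n$ on $\mathcal V$ lie between the two numbers $\exp(-n(S(\omega)\pm C\eta))$. In particular $\dim\mathcal V\le\exp(n(S(\omega)+C\eta))$. Also, the restriction $G$ of $\omega_n^{-1/4}$ to $\mathcal V$ has condition number at most $\ee^{C\eta n}$.

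\smallskip
\emph{A contraction.} Let $\mathbf B$ be the $n\times m$ matrix whose real coordinates are the operators $N^{-1/2}B$ of the attached channels. These operators commute, so polynomials can be evaluated at $\mathbf B$, and also at $\mathbf C:=\omega_n^{-1/4}\mathbf B\,\omega_n^{1/4}$. Define operators on $\mathcal V$ by
\[
\Gamma_\nu:=Q\,\Pi_\nu(\mathbf C)\,Q=G\,Q\,\Pi_\nu(\mathbf B)\,Q\,G^{-1}.
\]
We claim that, for large $n$,
\begin{equation}\label{row}
\sum_\nu\Gamma_\nu\Gamma_\nu^\dagger\le Q\Big(\sum_\nu\Pi_\nu(\mathbf C)\Pi_\nu(\mathbf C)^\dagger\Big)Q\le1+C\eta.
\end{equation}
The first inequality is clear. The middle sum is obtained from $\varpi(X^*Y)$ by substituting the coordinates of $\mathbf C$ for those of $X$, and their adjoints for those of $Y$, the former being written on the left. Under this substitution each real coordinate of $X^*Y$ becomes an average $\bar h$ over the rows. By \eqref{norm}, the numbers $\tr\omega h$ are the coordinates of the identity matrix.

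Operators in different rows commute. So reordering a product of boundedly many averages affects only a proportion $O(1/n)$ of its terms. The middle sum is thus within $O(1/n)$, in norm, of $\varpi$ evaluated at these averages in any fixed order. Applying \eqref{typ} to one factor at a time, starting from the right, we replace each $\bar h$ by $\tr\omega h$ with a total error $C\eta$. Since $\varpi(I)=1$, this proves \eqref{row}.

\smallskip
\emph{Large spectral subspaces.} For a frame $X$, let $\rho^X$ be the product state obtained by feeding each real coordinate of $\sqrt NX$ to its channel. Take $X$ uniformly at random and let $n\to\infty$. We may write $X=Z(Z^*Z)^{-1/2}$ with $Z$ standard Gaussian, and $Z^*Z/N\to I$. The law of large numbers then gives the following limits in probability:
\[
\tr\rho^X\bar h\to\tr\omega h,\qquad\tr(\rho^XX^*\mathbf B)\to\diag\lambda,\qquad S(\rho^X)/n\to\bar S,
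\]
the second one coordinatewise. The operators $\bar h$ and the coordinates of $X^*\mathbf B$ are uniformly bounded. In the product state $\rho^X$, they and $n^{-1}\log\rho^X$ have variance $O(1/n)$.

It follows that $\tr\rho^X\Theta\to0$, and hence $\tr\rho^XQ\to1$. Replacing one factor at a time as above, we also get $\|(\varpi(X^*\mathbf B)-\lambda^w)(\rho^X)^{1/2}\|_2\to0$. Therefore the Hermitian operator $R_X:=Q\,\varpi(X^*\mathbf B)\,Q$ satisfies
\[
\|(R_X-\lambda^wQ)(\rho^X)^{1/2}\|_2\to0.
\]
Let $P_X$ be its spectral projection for $[\lambda^w-\eta,\infty)$. Then $\tr\rho^XP_X\to1$. By Chebyshev's inequality, the eigenvalues of $\rho^X$ exceeding $\ee^{-n(\bar S-\eta)}$ have a sum tending to $0$. So, for large $n$,
\[
\operatorname{rank}P_X\ge\tfrac12\ee^{n(\bar S-\eta)}
\]
on a set of frames of measure at least $1/2$.

\smallskip
\emph{The kernels.} On that set put $A_X=GP_XG/\tr(GP_XG)$, and put $A_X=0$ elsewhere. Let $A'_X=\sum_\nu\Pi_\nu(X)\Gamma_\nu A_X$. Where it is nonzero, $A'_X=GR_XP_XG/\tr(GP_XG)$. Hence $A'_X\ge(\lambda^w-\eta)A_X\ge0$ as operators. Define
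\[
H=\tr(A_XA_Y),\qquad\Phi=\varpi(X^*Y)H-\frac{\tr(A'_XA'_Y)}{1+C\eta},
\]
with the constant of \eqref{row}. Then $H$ is nonnegative and positive semidefinite, and $\tr(A'_XA'_Y)\ge(\lambda^w-\eta)^2H$. This gives the required upper bound on $\Phi$ when $\eta$ is small.

For finitely many real coefficients $\alpha_X$, put $M_\nu=\sum_X\alpha_X\Pi_\nu(X)A_X$. By \eqref{row},
\[
\Big\|\sum_X\alpha_XA'_X\Big\|_2^2=\Big\|\sum_\nu\Gamma_\nu M_\nu\Big\|_2^2\le(1+C\eta)\sum_\nu\|M_\nu\|_2^2.
\]
This says exactly that $\Phi$ is positive semidefinite.

Now average $H$ and $\Phi$ over $U_n$. All these properties are preserved. The kernels become invariant, and they become continuous because translation is continuous in $L^2(U_n)$. Finally,
\[
H(1)\le\sup_X\|A_X\|\le2\ee^{-n(\bar S-C\eta)},\qquad H_0=\tr\Big(\int A_X\,dX\Big)^2\ge\frac1{4\dim\mathcal V}.
\]
So $H(1)/H_0\le8\exp(N\sum\chi_j+C\eta n)$, which suffices for small $\eta$ and large $n$.
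\end{proof}

\section{The asymptotic value of the LP bound}\label{s6}

We use the following remark twice. Let $f$ be an invariant p.d.\ kernel on the frames with $f_0>0$, which is nonpositive whenever $\sigma(X^*Y)\in\Omega$. Average $f$ over independent uniform frames of $p$ and of $q$. This gives an admissible kernel on $\Gmn$, with the same mean and a diagonal value at most $f(1)$. Hence
\begin{equation}\label{tr}
\LP(\Omega)\le f(1)/f_0.
\end{equation}

\subsection{Proof of Theorem \ref{T2}}

Let $0<mR<\inf_{c\notin\Omega}\sum F(c_i)$, and choose $L$ with $F(t_L)>mR$. If $\sum F_L(c_i)\le mR$, then all the $c_i$ are below $t_L$. So $\sum F(c_i)\le mR$, and $c\in\Omega$. Theorem \ref{Tlow} therefore applies to every admissible $f$, and the lower bound follows.

Suppose now that $\Omega$ is geometrically convex. Its complement is open in $[0,1]^m$, so it is enough to prove the upper bound $\sum F(t_i)$ for each $t\notin\Omega$ with $1>t_1\ge\dots\ge t_m>0$. The set
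\[
\mathcal L=\{x\in\R^m:(\ee^{x_i})_i\in\Omega\}
\]
is closed and convex. If it is nonempty, there is $w$ with $\sup_{x\in\mathcal L}\langle w,x\rangle<\sum w_i\log t_i$. We have $w\ge0$, because $\mathcal L$ is stable under decreasing the coordinates. By symmetry we may sort $w$ in decreasing order. Since $\mathcal L\subset(-\infty,0]^m$, we may increase the $w_i$ slightly to positive rationals. After scaling, they are positive multiples of $d$. If $\mathcal L$ is empty, take $w_i=d$.

In both cases $\sup_{c\in\Omega}c^w\le t^w-2\e$ for all small $\e>0$. Apply Proposition \ref{Pker} with $l_j=(w_j-w_{j+1})/d$, where $w_{m+1}=0$, and put $f=\Phi+\e H$. Then $f\le0$ whenever $\sigma(X^*Y)\in\Omega$. Also $f_0\ge\e H_0$ and $f(1)\le(1+2\e)H(1)$. The result follows from \eqref{tr}. \qed

\subsection{Proof of Theorem \ref{T1}}

Put $\varphi(y)=F(\sqrt y)$ and $\varphi_m(y)=M_m(my)/m$, so that $\varphi_m\le\varphi$.

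\begin{lemma}\label{Leq}
The increasing functions $\varphi_m$ are equicontinuous on compact subsets of $[0,1)$. Moreover, if $\sum F_L(c_i)\le mR$ and $c_i'=\min(c_i,t_L)$, then
\[
\sum F(c'_i)\le\sum F_L(c_i),\qquad\sum c_i'^2\ge\sum c_i^2-mR/F(t_L).
\]
\end{lemma}

\begin{proof}
A minimizer for $M_m(my)$ has $\sum c_i^2=my$. So at least $m(1-y)/2$ of the $c_i^2$ are at most $(1+y)/2$. Raising each of these by $2\beta/(1-y)$, for small $\beta>0$, increases $\sum c_i^2$ by at least $m\beta$. The first assertion now follows from the uniform continuity of $\varphi$ on compact subsets of $[0,1)$. For the second, at most $mR/F(t_L)$ coordinates exceed $t_L$.
\end{proof}

\emph{The lower estimate.} Passing to a subsequence, assume that $\varphi_m(y)\to R_\infty$; we may suppose $R_\infty>0$. Let $R=R_\infty-\e>0$. Choose $\beta>0$ with $\varphi_m(y-\beta)\ge\varphi_m(y)-\e/2$ for all $m$, and then $L$ with $R/F(t_L)\le\beta$.

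Suppose that $\sum F_L(c_i)\le mR$ and $\sum c_i^2>my$. Lemma \ref{Leq} then gives $\varphi_m(y-\beta)\le R$, which is false for large $n$. So every admissible $f$ satisfies the hypothesis of Theorem \ref{Tlow}, and $\LP_{m,n}(my)\ge\ee^{mN(R_\infty-2\e)}$ for large $n$.

\smallskip
\emph{The upper estimate.} Fix a small $\beta>0$, and choose $L$ with $\varphi(y+2\beta)/F(t_L)\le\beta$. Truncating a minimizer for $M_m(m(y+2\beta))$ as in Lemma \ref{Leq}, we obtain $t\in[0,t_L]^m$ with
\[
\sum t_i^2\ge m(y+\beta),\qquad\sum F(t_i)\le m\varphi_m(y+2\beta).
\]
Let $0<2\e\le\sqrt{y+\beta}-\sqrt y$. Apply Proposition \ref{Pker} to the sphere $S^{N-1}$, that is, over $\R$, in rank one, and with $\varpi(u)=u$. It gives p.d.\ functions $H_i\ge0$ and $\Phi_i$ of the inner product $u$, with
\[
\Phi_i\le(u-t_i+\e)H_i,\qquad 0<H_i(1)\le\ee^{N(F(t_i)+\e)}(H_i)_0.
\]
The threshold for $N$ does not depend on $m$. Indeed, we may round the $t_i$ down to a fixed finite grid of mesh $\e/2$, and use $H=1$, $\Phi=u$ at the point $0$.

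For frames $X,Y$ with columns $x_i,y_i\in S^{N-1}$, let $u_i=\langle x_i,y_i\rangle$ and
\[
f:=\sum_it_i\,(\Phi_i+\e H_i)(u_i)\prod_{j\ne i}H_j(u_j).
\]
Since each $H_j-(H_j)_0$ is p.d., so is $f-\e(\sum t_i)\prod(H_j)_0$. Thus
\[
f_0\ge\e\Big(\sum t_i\Big)\prod(H_j)_0,\qquad f(1)\le2\Big(\sum t_i\Big)\prod H_j(1).
\]
Moreover $f\le\prod H_j(u_j)\cdot\sum t_i(u_i-t_i+2\e)$. If $\sum c_i^2\le my$, then $\sum u_i^2\le\|X^*Y\|_2^2\le my$. Writing $|t|$ for the Euclidean norm, we get
\[
\sum t_i(u_i-t_i+2\e)\le|t|\big(\sqrt{my}-|t|+2\e\sqrt m\big)\le0.
\]
By \eqref{tr}, $\LP_{m,n}(my)\le(2/\e)\exp\big(mN(\varphi_m(y+2\beta)+\e)\big)$. Since $\beta$ and $\e$ can be taken arbitrarily small, Lemma \ref{Leq} concludes the proof. \qed

\section{LP versus earlier bounds}\label{s7}

The minimum defining $M_m$ is not always attained at equal angles, because $\varphi$ is not convex. Let $\check\varphi$ be the largest convex minorant of $\varphi$ on $[0,1)$.

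\begin{proposition}\label{Pshape}
There are constants $s_0,y_1,y_*\in(0,1)$ with the following properties.
\begin{enumerate}
\item[(i)] For $s\le s_0$ and all $m$, we have $M_m(s)=F(\sqrt s)$.
\item[(ii)] For $y_1\le y<1$ and all $m$, we have $M_m(my)=mF(\sqrt y)$.
\item[(iii)] As $m\to\infty$, $M_m(my)/m\to\check\varphi(y)$. For $y\le y_*$ we have $\check\varphi(y)=\gamma_*y$, where $\gamma_*=\min_tF(t)/t^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $\varphi'(t^2)=kKK'/2\pi t$. In the notation of the proof of Lemma \ref{LF},
\[
\partial\log\varphi'=v+k^2-v'-\frac{v(v-k'^2)}{1-v}.
\]
As $k\to0$ this equals $-v'+O(k^2)$, which is negative since $v'\sim1/\log(4/k)$. So $\varphi$ is concave, hence subadditive, on some interval $[0,s_0]$. This proves (i).

As $k\to1$ the expression equals $v+O(v^2)>0$, so $\varphi$ is convex near $1$. There $\varphi'\sim K/4$ and $\varphi\sim\frac12\log K$. Hence the tangent at a point close enough to $1$ is negative to the left of a fixed interval of convexity, and it lies below the whole graph. This proves (ii).

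Jensen's inequality gives $\varphi_m\ge\check\varphi$. Conversely, $\check\varphi(y)$ is the infimum of the averages of $\varphi$ over two-point distributions with mean $y$. Approximating the weights by multiples of $1/m$ and using Lemma \ref{Leq} gives $\varphi_m\to\check\varphi$. Finally $\varphi(y)/y\to\infty$ at both ends of $(0,1)$, so it has a minimum $\gamma_*$ at some point $y_*$. Then $\check\varphi(y)\ge\gamma_*y$, with equality at $0$ and at $y_*$, and hence between them.
\end{proof}

At the largest distances, the LP exponent is thus the one obtained by keeping a single line in each subspace. At small distances it is that of a sphere of dimension $dmn$. For large rank and $y<y_*$, it is attained by using only a proportion $y/y_*$ of the principal angles.

Numerically, $\gamma_*\approx1.07$ and $y_*\approx0.4$. The Gilbert--Varshamov exponent \cite{BN1} is $-\frac12\log(1-y)\ge y/2$. So as $m\to\infty$, the LP exponent stays within a factor of about $2.14$ of it for $y\le y_*$. For fixed $m$, by contrast, (i) shows that the ratio is unbounded as $y\to0$.

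The table gives approximate values of the bounds for $\frac1{mn}\log|C|$ over $\R$. The bound \eqref{bachoc} increases with $m$ in this normalization. The values of $F$ are taken from \cite{S1}.
\[
\begin{array}{l|ccccc}
y=s/m&0.01&0.0625&0.25&0.5625&0.81\\\hline
\text{Hamming \cite{BN1}}&0.620&0.653&0.782&1.077&1.511\\
\text{Bound \eqref{bachoc}},\ m=2&0.032&0.145&0.455&0.968&1.571\\
\text{Exact LP},\ m=1&0.018&0.084&0.275&0.621&1.079\\
\text{Exact LP},\ m\to\infty&0.011&0.067&0.268&0.621&1.079\\
\text{Gilbert--Varshamov}&0.005&0.032&0.144&0.413&0.830
\end{array}
\]

We end with the other distances, writing $c_i=\cos\theta_i$. A convex set that is stable under decreasing the coordinates is geometrically convex. This covers the smallest angle and the product distance. The Fubini--Study condition is linear in the $\log c_i$. For the Riemannian distance, $\theta^2$ is a concave function of $\log\cos\theta$, since its derivative is $-2\theta\cot\theta$. Theorem \ref{T2} therefore gives the following limits of $\frac1{dn}\log\LP$, where the first two use the convexity of $F(\cos\sqrt x)$ and of $F(\ee^x)$.
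\[
\begin{array}{l|l}
\text{Condition on the code}&\text{Exponent}\\\hline
\sum\theta_i^2\ge m\theta^2&mF(\cos\theta)\\
\prod\cos\theta_i\le t^m&mF(t)\\
\min\theta_i\ge\theta&F(\cos\theta)\\
\prod\sin\theta_i\ge\delta&\min\{\sum F(c_i):\prod(1-c_i^2)=\delta^2\}
\end{array}
\]

Two cases are not settled here. For the distance $\max\theta_i$ the set $\Omega$ is not geometrically convex, and we have only the lower bound $mF(\cos\theta)$. When $m$ is proportional to $n$, the upper estimate of Theorem \ref{T1} remains valid, but the factors $C^{dm^2}$ in Section \ref{s4} are no longer negligible.

\begin{thebibliography}{99}

\bibitem{AG} O. Alrabiah and V. Guruswami, \emph{Binary code rate bounds via classical--quantum channels}, arXiv:2608.09347.

\bibitem{B} C. Bachoc, \emph{Linear programming bounds for codes in Grassmannian spaces}, IEEE Trans. Inform. Theory 52 (2006), 2111--2125.

\bibitem{BBL} C. Bachoc, Y. Ben-Haim and S. Litsyn, \emph{Bounds for codes in products of spaces, Grassmann and Stiefel manifolds}, IEEE Trans. Inform. Theory 54 (2008), 1024--1035.

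\bibitem{BN1} A. Barg and D. Nogin, \emph{Bounds on packings of spheres in the Grassmann manifold}, IEEE Trans. Inform. Theory 48 (2002), 2450--2454.

\bibitem{BN2} A. Barg and D. Nogin, \emph{A bound on Grassmannian codes}, J. Combin. Theory Ser. A 113 (2006), 1629--1635.

\bibitem{CHS} J. H. Conway, R. H. Hardin and N. J. A. Sloane, \emph{Packing lines, planes, etc.: packings in Grassmannian spaces}, Experiment. Math. 5 (1996), 139--159.

\bibitem{DGS} P. Delsarte, J.-M. Goethals and J. J. Seidel, \emph{Spherical codes and designs}, Geom. Dedicata 6 (1977), 363--388.

\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}.

\bibitem{Fan} K. Fan, \emph{On a theorem of Weyl concerning eigenvalues of linear transformations II}, Proc. Nat. Acad. Sci. USA 36 (1950), 31--35.

\bibitem{H} A. S. Holevo, \emph{Quantum Systems, Channels, Information}, De Gruyter, 2012.

\bibitem{KL} G. A. Kabatiansky and V. I. Levenshtein, \emph{Bounds for packings on a sphere and in space}, Problems Inform. Transmission 14 (1978), 1--17.

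\bibitem{O} OpenAI, \emph{Ten Advances in Mathematics and Theoretical Computer Science}, 2026.

\bibitem{R} A. Roy, \emph{Bounds for codes and designs in complex subspaces}, J. Algebraic Combin. 31 (2010), 1--32.

\bibitem{S1} A. Salmon, \emph{The rate of the Delsarte bound for binary codes and spheres}, arXiv:2610.21263.

\bibitem{S2} A. Salmon, \emph{The linear programming exponent of spherical designs}, arXiv:2612.00830.

\bibitem{V} R. Vershynin, \emph{High-Dimensional Probability}, Cambridge Univ. Press, 2018.

\bibitem{WW} E. T. Whittaker and G. N. Watson, \emph{A Course of Modern Analysis}, 4th ed., Cambridge Univ. Press, 1927.

\end{thebibliography}

\end{document}
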